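\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ninv}{N^{\mathrm{inv}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the spectral sequence from $\HF(\phi^2)$ to $\HF(\phi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an exact symplectomorphism of a Liouville manifold, with the usual conditions at infinity. We give a short proof of Hendricks's theorem that there is a spectral sequence from $\HF(\phi^2)\otimes\Z_2((\theta))$ to $\HF(\phi)\otimes\Z_2((\theta))$. Like Seidel's proof, it needs no hypothesis on the polarization class. After a local Hamiltonian shear of one Lagrangian in $M^4$, the ordinary pair-of-pants product becomes strictly equivariant, and its matrix on the invariant generators becomes the identity. The theorem then follows by linear algebra. No localization theorem, Borel construction, action filtration or coproduct is used.
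\end{abstract}

\maketitle

\section{Introduction}

The fixed point Floer cohomology $\HF(\phi)$ of a symplectomorphism \cite{Floer89,DS} is formally the Morse cohomology of a twisted loop space. That loop space is the fixed set of an involution on the twisted loop space of $\phi^2$, so Smith theory predicts a spectral sequence from $\HF(\phi^2)$ to $\HF(\phi)$, with $\Z_2$ coefficients. Hendricks \cite{Hendricks} was the first to construct one. Here we construct one using only ordinary counts of rigid holomorphic curves.

Throughout, $(M,\omega=d\lambda)$ is an exact symplectic manifold of dimension $2n$ which, outside a compact set, is the positive half of the symplectization of a closed contact manifold. The map $\phi\colon M\to M$ is an exact symplectomorphism. Near infinity it is either the identity or the symplectization of a contactomorphism whose square has no fixed points.

\begin{theorem}\label{thm:main}
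For all such $M$ and $\phi$ there is a spectral sequence of $\Z_2((\theta))$-modules with
\[
E^1\cong\HF(\phi^2)\otimes\Z_2((\theta)),\qquad E^\infty\cong\HF(\phi)\otimes\Z_2((\theta)).
\]
\end{theorem}

\begin{corollary}
We have $\rk\HF(\phi^2)\geq\rk\HF(\phi)$.
\end{corollary}

Theorem 1.1 of \cite{Hendricks} is this statement under two further hypotheses: that $TM$ is stably trivial and that the polarization class of $\phi$ vanishes. They serve to verify the assumptions of the Seidel--Smith localization theorem \cite{SS}, which does the main work. (See \cite{Large,BLM} for later localization theorems.) Seidel \cite{Seidel} removed both hypotheses. He couples Floer's equation to Morse theory on $S^\infty$ to define an equivariant pair-of-pants product, and uses the action filtration to reduce its invertibility to the contribution of the constant pairs of pants. These are in general obstructed, and finding their contribution is the hard step. Shelukhin and Zhao \cite{SZ}, who treat iterates of prime order, replace that step by the construction of an equivariant coproduct in local Floer cohomology. Recent treatments such as \cite{BX} still rest on one of these two local arguments. For local Floer homology there is also a finite-dimensional argument, due to \c{C}ineli and Ginzburg \cite{CG}.

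Our proof removes the obstruction, so that there is no local contribution left to compute. It consists of two propositions. By a \emph{complex} we mean a finite-dimensional $\Z_2$-vector space with a basis of \emph{generators} and a differential $\partial$. No grading is needed. The first proposition is linear algebra.

\begin{proposition}\label{prop:algebra}
Let $C$ and $B$ be complexes. Let $\tau$ act on $C\otimes C$ by exchanging the factors, and on $B$ by a chain involution which permutes the generators. Suppose that the $\tau$-fixed generators $p_x$ of $B$ are indexed by the generators $x$ of $C$, and that $F\colon C\otimes C\to B$ is an equivariant chain map whose matrix coefficients satisfy
\begin{equation}\label{eq:delta}
\langle F(x\otimes x),p_y\rangle=\delta_{xy}.
\end{equation}
Then there is a spectral sequence with $E^1=H(B)\otimes\Z_2((\theta))$ and $E^\infty\cong H(C)\otimes\Z_2((\theta))$.
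\end{proposition}

\begin{proposition}\label{prop:geometry}
There exist $C$, $B$ and $F$ as in Proposition \ref{prop:algebra} with $H(C)\cong\HF(\phi)$ and $H(B)\cong\HF(\phi^2)$.
\end{proposition}

For the second proposition we work, as Hendricks does, in $N=M\times M^-\times M\times M^-$, where $M^-=(M,-\omega)$. The involution $\tau(a,b,c,d)=(c,d,a,b)$ has fixed set $\Ninv=\{(a,b,a,b)\}$ and preserves the three Lagrangians
\[
P=\{(a,\phi(a),b,\phi(b))\},\qquad Q=\{(a,a,b,b)\},\qquad R=\{(a,b,b,a)\}.
\]
The Floer complex of $(P,Q)$ is $\CF(\phi)\otimes\CF(\phi)$, and that of $(P,R)$ computes $\HF(\phi^2)$. The pair-of-pants product counts strips whose boundary condition switches from $Q$ to $R$. The advantage of working in $N$ is that $P$ can be tilted in the directions normal to $\Ninv$ while $Q$ and $\Ninv$ stay fixed. We choose the tilt so that the constant pairs of pants have index zero. Every nonconstant curve in $\Ninv$ then has index at least two, and is never counted. The curves not contained in $\Ninv$ can be made regular equivariantly, and they occur in pairs. This gives \eqref{eq:delta}.

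Several ingredients are borrowed. The pair $(P,R)$ is from \cite{Hendricks}. The idea of comparing with $\CF(\phi)\otimes\CF(\phi)$ through the pair of pants is Seidel's \cite{Seidel}, and the algebra in Proposition \ref{prop:algebra} is standard; compare \cite[Section 2]{Seidel}, where the computation for a tensor square is credited to Kaledin. Moving Lagrangians equivariantly to control the normal index is an idea of \cite{SS}, where it is done globally and requires topological hypotheses. Transversality off the fixed set is due to Khovanov and Seidel \cite{KS}. What we add is the local shear and the resulting doubling of indices (Lemmas \ref{lem:shear} and \ref{lem:index}).

Section 2 sets up the Floer theory and proves Proposition \ref{prop:algebra}. Section 3 proves Proposition \ref{prop:geometry}, and ends with a remark on the role of the shear.

\section{Three Lagrangians and $\HF(\phi)$}

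We take for granted the non-equivariant foundations of exact Floer theory: Fredholm theory and additivity of the index, generic regularity, unique continuation, Gromov--Floer compactness, gluing of regular solutions, and invariance by continuation maps \cite{Floer88,FHS,Schwarz,SeidelBook}.

\subsection{Floer cohomology and folding}\label{sec:folding}

If $\phi$ is the identity near infinity, then $\HF(\phi)$ is by definition $\HF(\psi_\epsilon\phi)$ for any small $\epsilon>0$. Here $\psi_\epsilon$ is a Hamiltonian flow, with support disjoint from that of $\phi$, which is the Reeb flow near infinity. Since $(\psi_\epsilon\phi)^2=\psi_{2\epsilon}\phi^2$, we may replace $\phi$ by $\psi_\epsilon\phi$. So in all cases we assume that, near infinity, $\phi$ commutes with the Liouville flow and $\phi^2$ has no fixed points. After a generic compactly supported Hamiltonian perturbation of $\phi$, the fixed points of $\phi^2$, and hence those of $\phi$, are nondegenerate \cite{Robinson}.

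Choose compatible almost complex structures $J_t$, $t\in\RR$, on $M$ which are invariant under the Liouville flow near infinity and satisfy $J_{t+2}=\phi_*J_t$. The complex $C=\CF(\phi)$ is generated by the fixed points of $\phi$, and its differential counts solutions of
\begin{equation}\label{eq:cylinder}
\partial_sv+J_t(v)\partial_tv=0,\qquad v(s,t+2)=\phi(v(s,t)).
\end{equation}
Inputs are always at $s=+\infty$. We take $J_t$ generic, so that all solutions are regular.

Let $Z=\RR\times[0,1]$, with coordinate $z=s+it$. Setting $w(s,t)=(v(s,t),v(s,2-t))$ identifies solutions of \eqref{eq:cylinder} with strips $w\colon Z\to M\times M^-$ which are holomorphic for $J_t\oplus-J_{2-t}$ and have boundary on the graph $\Gamma_\phi$ at $t=0$ and on the diagonal $\Delta$ at $t=1$. This familiar folding preserves index and regularity. Thus $C=\CF(\Gamma_\phi,\Delta)$, which is the definition used in \cite{Hendricks}.

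On $N$ we have the $\tau$-invariant family
\[
I_t=J_t\oplus-J_{2-t}\oplus J_t\oplus-J_{2-t}.
\]
Since $P=\Gamma_\phi\times\Gamma_\phi$ and $Q=\Delta\times\Delta$, an $I$-holomorphic strip for $(P,Q)$ is a pair of strips for $(\Gamma_\phi,\Delta)$. All such strips are regular, and
\begin{equation}\label{eq:square}
\CF(P,Q;I)=C\otimes C,
\end{equation}
with $\tau$ exchanging the factors. The generator $x\otimes x$ is the point $p_x=(x,x,x,x)$.

Similarly, $\HF(\phi^2)$ is defined by maps with $v(s,t+4)=\phi^2(v(s,t))$, using a generic family on $M$ that agrees with $J_t$ near infinity. The formula
\[
u(s,t)=\bigl(v(s,t),\ \phi(v(s,-t)),\ \phi^{-1}(v(s,2+t)),\ v(s,2-t)\bigr)
\]
identifies these maps with strips for $(P,R)$. Hence
\begin{equation}\label{eq:iterate}
\HF(P,R)\cong\HF(\phi^2).
\end{equation}

\subsection{Strips and pairs of pants}

Let $L$ be the image of $P$ under a compactly supported Hamiltonian diffeomorphism, and suppose that $L$ is transverse to $Q$ and $R$. Let $\mathbf J=(\mathbf J_z)_{z\in Z}$ be a family of compatible almost complex structures on $N$, independent of $s$ on each end of $Z$. We always assume that, outside a compact subset of $N$, $\mathbf J$ is a product of four families on $M$, each of which agrees near infinity with the corresponding factor of $I$. Consider finite energy solutions $u=(u_1,u_2,u_3,u_4)\colon Z\to N$ of
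\[
\partial_su+\mathbf J_z(u)\partial_tu=0,\qquad u(s,0)\in L.
\]

\begin{definition}
If $\mathbf J$ is independent of $s$, a \emph{$Q$-strip} is a solution with $u(s,1)\in Q$ for all $s$, and an \emph{$R$-strip} is one with $u(s,1)\in R$ for all $s$. If $\mathbf J_z=I_t$ for $z$ near the boundary point $z_0=i$, a \emph{pair of pants} is a continuous map which is a smooth solution away from $z_0$, with $u(s,1)\in Q$ for $s\geq0$ and $u(s,1)\in R$ for $s\leq0$.
\end{definition}

The switch at $z_0$ requires no new analysis. Regard $u_1,u_3$ as functions of $z$, and $u_2,u_4$ as functions of the reflected point $z^*=s+i(2-t)$. Near $z_0$ these are four $J_t$-holomorphic half-discs in $M$. The boundary conditions glue them, in the cyclic order $1,2,3,4$, into one disc with coordinate $\zeta$, where $z=z_0+\zeta^2$. The glued map is holomorphic for the smooth family $J_{1+\operatorname{Im}\zeta^2}$, and is smooth at $\zeta=0$ by removal of singularities. We define Sobolev norms near $z_0$ using $\zeta$. Then $z_0$ is an ordinary interior point of a curve in $M$, and the usual Fredholm, compactness and gluing theory applies. (When $L=P$ and $\mathbf J=I$, all of $Z$ unfolds in this way to the double cover of $\CC/2i\Z$ branched at $z_0$, which is a sphere with three punctures.)

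The primitive $\lambda\oplus-\lambda\oplus\lambda\oplus-\lambda$ vanishes on $Q$ and $R$ and is exact on $L$. So there is no bubbling, and the energy $\int_Z|\partial_tu|^2$ of all three kinds of curves is bounded by a constant $E$ depending only on $L$. It remains to keep the curves away from infinity.

\begin{lemma}\label{lem:compact}
\textup{(a)} The paths of length at most $1$ from $L$ to $Q\cup R$ lie in a compact set.

\textup{(b)} The $Q$-strips, $R$-strips and pairs of pants for $\mathbf J$ lie in a compact set.
\end{lemma}

\begin{proof}
The metrics $g_t=\omega(\cdot,J_t\cdot)$ are conical near infinity, and the metrics of $\mathbf J$ are uniformly equivalent to a product of these. By homogeneity, $\phi$ is Lipschitz, and the distances from $a$ to $\phi(a)$ and to $\phi^2(a)$ tend to infinity with $a$. This proves (a).

Every interval of length $E+1$ contains an $s$ for which $u(s,\cdot)$ has length at most $1$. So for (b) it suffices to bound $u$ on a rectangle $[s_1,s_2]\times[0,1]$ with $s_2-s_1\leq2E+2$ whose vertical sides map into $M_0^4$, for a fixed compact $M_0\subset M$. Enlarge $M_0$ so that $L=P$ and $\mathbf J$ is a product outside $M_0^4$, and so that the factors of this product agree with those of $I$ outside $M_0$. Put
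\[
Y=(\CC\times M)\big/\bigl((z,a)\sim(z+2i,\phi(a))\bigr),
\]
with symplectic form $ds\wedge dt+\omega$ and almost complex structure $i\oplus J_t$. Let $Y_0$ be the image of $\RR\times[0,2]\times M_0$. The metric of $Y$ is complete, with bounded curvature and injectivity radius bounded below. The monotonicity lemma \cite[Proposition 4.3.1]{Sikorav} therefore gives $r,\hbar>0$ such that a nonconstant proper holomorphic curve through the centre of a ball of radius $r$ has area at least $\hbar$ in that ball.

Over the rectangle, consider the four graphs $(z,u_1)$, $(z^*,u_2)$, $(z,u_3)$, $(z^*,u_4)$ in $Y$. Each is connected and meets $Y_0$. Outside $Y_0$, the boundary conditions glue them into a proper holomorphic curve without boundary, of area at most $E+4(s_2-s_1)$. By monotonicity, this curve stays within a bounded distance of $Y_0$.
\end{proof}

The proof is uniform under small perturbations of $\mathbf J$ with fixed compact support. It also applies to the continuation maps for a change of $\mathbf J$ or a compactly supported Hamiltonian isotopy of $L$. Thus $\HF(L,R)$ is well defined, and \eqref{eq:iterate} gives
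\begin{equation}\label{eq:invariance}
\HF(L,R)\cong\HF(\phi^2).
\end{equation}

\subsection{Tate cohomology and the proof of Proposition \ref{prop:algebra}}

For a complex $A$ with a chain involution $\tau$, let $\widehat H(A)$ be the cohomology of $A\otimes\Z_2((\theta))$ with respect to $\partial+\theta(1+\tau)$. We use the following observation twice. If a square-zero matrix over $\Z_2[\epsilon]$ is acyclic at $\epsilon=0$, then it is acyclic over every field containing $\Z_2[\epsilon]$. Indeed, acyclicity means that the rank is half the size, which is the largest rank possible, and specialization cannot increase rank.

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Filtering $B\otimes\Z_2((\theta))$ by powers of $\theta$ gives a spectral sequence with $E^1=H(B)\otimes\Z_2((\theta))$. By Smith normal form, $(B[[\theta]],\partial+\theta(1+\tau))$ is a direct sum of rank one pieces with zero differential and rank two pieces of the form $a\mapsto\theta^kb$. So the spectral sequence stabilizes, with $E^\infty\cong\widehat H(B)$.

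In both $C\otimes C$ and $B$, the fixed generators give a basis of $\ker(1+\tau)/\operatorname{im}(1+\tau)$. By \eqref{eq:delta}, $F$ is therefore a quasi-isomorphism for the differentials $1+\tau$. In other words, the mapping cone of $F$ for the differentials $1+\tau+\epsilon\partial$ is acyclic at $\epsilon=0$. Taking $\epsilon=\theta^{-1}$ in the observation, we get $\widehat H(B)\cong\widehat H(C\otimes C)$.

Finally, write $C$ as the direct sum of $H=H(C)$ and an acyclic complex. Then $C\otimes C$ is equivariantly the direct sum of $H\otimes H$ and an acyclic complex. The latter has $\widehat H=0$, by the observation with $\epsilon=\theta$. If $(h_j)$ is a basis of $H$, the classes $h_j\otimes h_j$ form a basis of $\widehat H(H\otimes H)$. Hence $\widehat H(C\otimes C)\cong H(C)\otimes\Z_2((\theta))$.
\end{proof}

\section{Existence of a strictly equivariant product}

Let $x$ be a fixed point of $\phi$. Put $V=T_xM$, and write $i$ for the complex structure $J_1$ on $V$. The tangent space of $N$ at $p_x$ is the symplectic direct sum of the eigenspaces of $\tau$,
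\[
T^\pm=\{(\xi,\pm\xi):\xi\in V\oplus V\},
\]
each of which we identify with $V\oplus V$ by means of $\xi$. The tangent spaces of the three Lagrangians split accordingly:
\begin{align*}
T^+P&=\gr(d\phi_x),& T^+Q&=\gr(1),& T^+R&=\gr(1),\\
T^-P&=\gr(d\phi_x),& T^-Q&=\gr(1),& T^-R&=\gr(-1).
\end{align*}
We replace $T^-P$ by the graph of a quarter turn.

\begin{lemma}\label{lem:shear}
There is a compactly supported Hamiltonian diffeomorphism $\rho$ of $N$, commuting with $\tau$ and fixing $Q\cup\Ninv$ pointwise, such that $L=\rho(P)$ is transverse to $Q$ and $R$ and satisfies $T^-L=\gr(-i)$ at every $p_x$.
\end{lemma}

\begin{proof}
A Darboux chart at $x$ identifies a neighbourhood of $p_x$ with a neighbourhood of $0$ in $T^+\oplus T^-$, and makes $\tau$ and $Q$ linear. Choose linear Darboux coordinates $(\alpha,\beta)$ on $T^-$ in which $T^-Q=\{\beta=0\}$. Neither $d\phi_x$ nor $-i$ has the eigenvalue $1$, so their graphs are Lagrangians transverse to $T^-Q$. They therefore have the form $\{\alpha=S_0\beta\}$ and $\{\alpha=S_1\beta\}$, with $S_0$ and $S_1$ symmetric. The shear
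\[
(\alpha,\beta)\longmapsto(\alpha+(S_1-S_0)\beta,\ \beta)
\]
takes the first to the second. It is generated by the $\tau$-invariant Hamiltonian $\frac12\langle(S_1-S_0)\beta,\beta\rangle$. Multiply this Hamiltonian by an invariant cutoff function which is supported in the chart and equal to $1$ near $p_x$. The derivative of the time-one map at $p_x$ is unchanged, and the flow still fixes $\{\beta=0\}$, which contains the parts of $Q$ and $\Ninv$ in the chart. Do this at each $p_x$, in disjoint charts.

The resulting Lagrangian is transverse to $Q$, because $P$ is and $Q$ has not moved. It is transverse to $R$ at each $p_x$, because $d\phi_x$ does not have the eigenvalue $1$ and $-i$ does not have the eigenvalue $-1$. Since $R\cap Q=R\cap\Ninv=\{(a,a,a,a)\}$, its other intersections with $R$ form a compact set disjoint from $Q\cup\Ninv$. The involution acts freely near that set, so a small generic invariant Hamiltonian supported there makes these intersections transverse too.
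\end{proof}

Fix $\rho$ and $L$ from now on. The $\tau$-fixed points of both $L\cap Q$ and $L\cap R$ are exactly the $p_x$. Using Lemma \ref{lem:compact}(a), fix an invariant compact set $K\subset N$ whose interior contains the support of $\rho$ and every path $\gamma$ from $L$ to $Q\cup R$ with $\int_0^1|\gamma'|^2_{I_t}\,dt\leq1$.

Call a family $\mathbf J$ \emph{symmetric} if each $\mathbf J_z$ is $\tau$-invariant, agrees with $I_t$ outside $K$, and induces the same almost complex structure as $I_t$ on $\Ninv$. Both $I$ and $\rho_*I$ are symmetric. Symmetric families can be interpolated, by taking convex combinations of their metrics and applying the polar decomposition. For a symmetric family, the $Q$-strips, $R$-strips or pairs of pants contained in $\Ninv$ are exactly the maps $(w,w)$, where $w$ is a strip for $(\Gamma_\phi,\Delta)$ as in Section \ref{sec:folding}.

\begin{lemma}\label{lem:index}
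For symmetric families the following hold.

\textup{(a)} The constant pair of pants at $p_x$ is regular and has index $0$.

\textup{(b)} The map $(w,w)$ has index $2\ind(w)$, whether it is regarded as a $Q$-strip, an $R$-strip or a pair of pants. In particular, its index is at least $2$ unless it is constant.
\end{lemma}

\begin{proof}
(a) An element of the kernel of the linearized operator is a decaying solution $\xi\colon Z\to T_{p_x}N$ of $\partial_s\xi+\mathbf J_z(p_x)\partial_t\xi=0$ with boundary values in linear Lagrangian subspaces. By Stokes' theorem it has zero energy, so it vanishes. It remains to show that the index is $0$.

The index is unchanged if we deform $\mathbf J_z(p_x)$ to the constant structure $I_1(p_x)$, keeping it of the folded product form near $z_0$. It is also unchanged if we deform $T^+L$ to $\gr(-i)$ within the affine space of Lagrangians transverse to $T^+Q=T^+R$. The boundary condition at $t=0$ then becomes $\gr(-i)\times\gr(-i)$, so the whole problem unfolds. It becomes $n$ copies of the operator $\bar\partial$ on a flat unitary line bundle over the three-punctured sphere. Sections satisfy $f(z+2i)=-if(z)$ on each of the two ends $s\to+\infty$, and $f(z+4i)=-f(z)$ on the end $s\to-\infty$. Local coordinates at these punctures are $e^{-\pi z}$, $e^{-\pi z}$ and $e^{\pi z/2}$. In them, holomorphic sections have orders congruent to $\frac14,\frac14,\frac12$ modulo $\Z$.

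The kernel vanishes as before. The cokernel is dual to the space of square-integrable holomorphic $1$-forms with values in the dual bundle. At the punctures, such a form has orders greater than $-1$ and congruent to $-\frac14,-\frac14,-\frac12$. If it is nonzero, its orders at all points of the sphere therefore sum to at least $-1$. But that sum must equal $-2$, the degree of the canonical bundle. So the cokernel vanishes, and the index is $0$.

(b) As a strip for $(P,Q)$, the map $(w,w)$ has index $2\ind(w)$. Since $\rho$ fixes this map and takes $(P,Q)$ to $(L,Q)$, it has the same index as a $Q$-strip. Now regard it as a pair of pants, and translate $w$ in the $s$ direction. This does not change the index. In one limit, the pair of pants breaks into a constant pair of pants and the $Q$-strip $(w,w)$. In the other, it breaks into the $R$-strip $(w,w)$ and a constant pair of pants. By (a) and additivity of the index, the three indices agree. Finally, $w$ is regular, so $\ind(w)\geq1$ unless $w$ is constant.
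\end{proof}

Next we make the remaining curves regular.

\begin{lemma}\label{lem:regular}
\textup{(a)} There is a symmetric family $\mathbf J^R$, independent of $s$, for which every $R$-strip not contained in $\Ninv$ is regular.

\textup{(b)} There is a symmetric family $\mathbf J$, equal to $\rho_*I$ for $s\gg0$, to $\mathbf J^R$ for $s\ll0$ and to $I$ near $z_0$, for which every pair of pants not contained in $\Ninv$ is regular.
\end{lemma}

\begin{proof}
We use invariant perturbations supported in $\Omega=\operatorname{int}K\setminus\Ninv$, which preserve symmetry. By the usual Sard--Smale argument \cite{FHS}, it suffices to consider a solution $u$ not contained in $\Ninv$, and to show that a cokernel element $\eta$ which annihilates all such perturbations vanishes on a nonempty open set.

(a) Constant strips are regular, so let $u$ be nonconstant. We use the equivariant injectivity lemma of Khovanov and Seidel \cite[Lemma 5.12]{KS}. It says that, for an invariant family and a nonconstant strip $u$ not contained in the fixed set, there is an open dense set of interior points $(s,t)$ with the following properties: $du(s,t)\neq0$, and $u(s,t)$ is distinct from the limits of $u$ and $\tau u$, from $u(s',t)$ for all $s'\neq s$, and from $\tau u(s',t)$ for all $s'$. The limits of $u$ lie in $\operatorname{int}K$, so a nonempty open set of these points maps into $\Omega$. At such a point, take a perturbation concentrated near $(t,u(s,t))$ and add its $\tau$-image. The added term vanishes along $u$. So $\eta(s,t)=0$, exactly as in the non-equivariant case. This is the argument of \cite[Proposition 5.13]{KS}.

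(b) Start from any symmetric family with the prescribed values, and perturb it over the rectangle $U=(1,E+2)\times(0,1)$. By the choice of $K$ and the energy bound, $u$ maps a nonempty open subset of $U$ into $\operatorname{int}K$. The map $u$ is nonconstant, because $u(z_0)\in Q\cap R\subset\Ninv$. By unique continuation, neither $du=0$ nor $u=\tau u$ holds on a nonempty open set. So there is a nonempty open set of $z\in U$ with $du(z)\neq0$ and $u(z)\in\Omega$. An invariant perturbation can take any value at $(z,u(z))$ and can be cut off in the domain near $z$. Hence $\eta(z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
Since $\rho$ fixes $Q$ and commutes with $\tau$, equation \eqref{eq:square} gives an equivariant identification $\CF(L,Q;\rho_*I)=C\otimes C$, and all $Q$-strips for $\rho_*I$ are regular.

Let $B$ be generated by $L\cap R$, with $\partial$ counting the $R$-strips of index $1$ for $\mathbf J^R$, up to translation. By Lemmas \ref{lem:index}(b) and \ref{lem:regular}(a), every nonconstant $R$-strip has index at least $1$, and those of index $1$ are regular. So strips of index $1$ cannot break, even along a sequence of families converging to $\mathbf J^R$. By compactness and the implicit function theorem, their count is finite, and it is unchanged when $\mathbf J^R$ is replaced by a sufficiently close regular family, not necessarily invariant. Thus $B$ is an ordinary Floer complex of $(L,R)$. In particular $\partial^2=0$, and $H(B)\cong\HF(\phi^2)$ by \eqref{eq:invariance}. Since $\mathbf J^R$ is invariant, $\tau$ commutes with $\partial$.

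Define $F\colon C\otimes C\to B$ by counting the pairs of pants of index $0$ for $\mathbf J$. By Lemmas \ref{lem:index} and \ref{lem:regular}(b), every pair of pants has index at least $0$, and those of index $0$ or $1$ are regular. So the count is finite. A sequence of pairs of pants of index $1$ can break only into a pair of pants of index $0$ and a single $Q$-strip or $R$-strip of index $1$. All these pieces are regular, so gluing gives $\partial F=F\partial$.

The map $u\mapsto\tau u$ permutes the pairs of pants of index $0$, so $F$ is equivariant. It also acts on the finite set of those with input $p_x$ and output $p_y$, whose cardinality is therefore congruent modulo $2$ to the number contained in $\Ninv$. By Lemma \ref{lem:index}, the pairs of pants of index $0$ contained in $\Ninv$ are exactly the constant ones. There is one if $x=y$ and none otherwise. This is \eqref{eq:delta}.
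\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:algebra} to the data of Proposition \ref{prop:geometry}. The resulting spectral sequence has $E^1=H(B)\otimes\Z_2((\theta))\cong\HF(\phi^2)\otimes\Z_2((\theta))$ and $E^\infty\cong H(C)\otimes\Z_2((\theta))=\HF(\phi)\otimes\Z_2((\theta))$.
\end{proof}

\begin{remark}
Without the shear, the linearized operator at a constant pair of pants is still injective, but its index can be negative. For example, it is $-2n$ when $d\phi_x=i$. This is the obstruction dealt with in \cite{Seidel,SZ}. The shear trades it for new intersection points with $R$, which come in free orbits and so do not enter \eqref{eq:delta}. This resembles the period-doubling bifurcation in Seidel's local computation, and the stabilization of equivariant Morse functions in \cite{BL}.

As in \cite{Hendricks}, the spectral sequence comes from the action of $\tau$ on the Floer complex of an equivariant deformation of $(P,R)$. There the deformation is made along the whole fixed set, so that the normal index of every invariant strip vanishes, and the polarization hypothesis is used to construct it. Here the normal index equals the tangential index, which only requires a change near finitely many points. Theorem \ref{thm:main}, like \cite[Theorem 1.1]{Hendricks}, asserts the existence of a spectral sequence, and we have not compared the intermediate pages of the different constructions. For invariance results of that kind see \cite{HLS}.
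\end{remark}

\begin{thebibliography}{99}

\bibitem{BX} S.~Bai and G.~Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem{BL} E.~Bao and T.~Lawson, \emph{Morse homology and equivariance}, preprint, 2024.

\bibitem{BLM} E.~Bao, T.~Lawson and C.~Y.~Mak, \emph{Localization of Lagrangian Floer homology for $\Z_p$-actions}, arXiv:2610.14468.

\bibitem{CG} E.~\c{C}ineli and V.~L.~Ginzburg, \emph{On the iterated Hamiltonian Floer homology}, arXiv:1902.06369.

\bibitem{DS} S.~Dostoglou and D.~Salamon, \emph{Self-dual instantons and holomorphic curves}, Ann. of Math. (2) \textbf{139} (1994), 581--640.

\bibitem{Floer88} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem{Floer89} A.~Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

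\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem{Hendricks} K.~Hendricks, \emph{A spectral sequence of the Floer cohomology of symplectomorphisms of trivial polarization class}, Int. Math. Res. Not. IMRN (2017), no.~2, 509--528.

\bibitem{HLS} K.~Hendricks, R.~Lipshitz and S.~Sarkar, \emph{A flexible construction of equivariant Floer homology and applications}, J. Topol. \textbf{9} (2016), 1153--1236.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{Large} T.~Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.

\bibitem{Robinson} R.~C.~Robinson, \emph{Generic properties of conservative systems}, Amer. J. Math. \textbf{92} (1970), 562--603.

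\bibitem{Schwarz} M.~Schwarz, \emph{Cohomology operations from $S^1$-cobordisms in Floer homology}, Ph.D. thesis, ETH Z\"urich, 1995.

\bibitem{SeidelBook} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Seidel} P.~Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015), 942--1007.

\bibitem{SS} P.~Seidel and I.~Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. \textbf{20} (2010), 1464--1501.

\bibitem{SZ} E.~Shelukhin and J.~Zhao, \emph{The $\Z/p\Z$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. \textbf{19} (2021), 1101--1188.

\bibitem{Sikorav} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

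\end{thebibliography}

\end{document}
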